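\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\artanh}{\operatorname{artanh}}

\title{Celestial chiral algebras of triaxial self-dual black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A defect wrapping a twistor line couples to self-dual gravity through a binary quartic. Earlier backreactions took this quartic to be a perfect square, and with a cosmological constant both the resulting space-time and its celestial chiral algebra were conjectural. We treat arbitrary quartics and arbitrary $\Lambda$. We show that one defect at infinity produces exactly the $\mathrm{SU}(2)$-invariant self-dual Einstein metrics with a regular nut, including Hitchin's triaxial family, and that the quartic is the Weyl spinor at the nut. For a perfect square we embed the twistor space of the complete Pedersen metric in the backreacted space, proving a conjecture of Bogna and Heuveline. We derive a six-parameter deformation of $\mathcal{L}w_\wedge$ containing their proposed algebra, and prove that in the triaxial case with $\Lambda\neq0$ this Lie algebra determines the metric up to scale, given the sign of $\Lambda$. We also find an exact non-linear superposition of two defects and its algebra, which depends on eleven couplings.
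\end{abstract}

\section{Introduction}

The holomorphic collinear singularities of tree-level graviton amplitudes are organised by an infinite-dimensional Lie algebra related to $w_{1+\infty}$ \cite{GHPS,Strominger}. On twistor space this celestial chiral algebra (CCA) consists of local holomorphic Hamiltonians of weight two \cite{AMS}. The twistor description makes sense on any self-dual Einstein background, so one can ask how the algebra responds to curvature. It is deformed both on Eguchi-Hanson space \cite{BHS} and by a cosmological constant \cite{TZ,BBHKMS}.

Heuveline's thesis \cite{thesis} relates these examples through backreaction. A defect on the twistor line over the origin gives Eguchi-Hanson space, one on the line at infinity gives self-dual Taub-NUT, and the two together give the $A_1$-ALF space. All three have $\Lambda=0$. For $\Lambda<0$, Bogna and Heuveline \cite{BH}, \cite[ch.~6]{thesis} conjectured that the defect at infinity gives the Pedersen metric \cite{Pedersen}. They proposed a two-parameter deformation of $\mathcal{L}w_\wedge$ as its CCA, fixing some of the brackets by consistency conditions. The thesis also conjectures that a defect at the origin gives self-dual AdS-Taub-bolt. In each case the coupling to the defect is a quartic in the coordinates on the line, chosen to be a perfect square.

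In this paper we prove these conjectures and remove the restriction on the quartic. Our main tool is a description of the backreacted space as a holomorphic symplectic reduction. It gives the following results.
\begin{itemize}
\item There is an exact solution of the twistor field equation that superposes two defects with arbitrary quartics $p,q$, for any $\Lambda$ (Theorem~\ref{thm:two}). It contains all the backreactions above.
\item One defect at infinity gives the general $\mathrm{SU}(2)$-invariant self-dual Einstein metric with a regular nut (Theorem~\ref{thm:triaxial}). The Pedersen metric is the biaxial case, where we identify the twistor space globally (Theorem~\ref{thm:pedersen}).
\item The CCAs of these backgrounds can be computed in closed form (Theorems~\ref{thm:algebra} and~\ref{thm:algebra2}).
\item For one defect with $\Lambda\neq0$ and $q$ not a square, the abstract Lie algebra determines $q/\Lambda$ up to $\mathrm{SL}(2,\C)$ (Theorem~\ref{thm:torelli}). These algebras have two continuous moduli, and none is isomorphic to a member of the two-parameter family with $\Lambda\ne0$.
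\end{itemize}

The single-defect metrics themselves are well known. The triaxial ones were found from Painlev\'e VI by Tod \cite{Tod} and Hitchin \cite{Hitchin}. Our linear model for the Pedersen twistor space is a form of the quaternionic K\"ahler quotient of \cite{Galicki,BCGP}. Recently, Moy \cite{Moy} integrated the twistor distribution of self-dual Taub-NUT with cosmological constant, starting from the space-time metric, and gave contact Hamiltonians for it. Here we start from the defect. Throughout we work at tree level and use the twistor definition of the CCA adopted in \cite{thesis}.

The paper is organized as follows. In section~\ref{sec:defects} we solve the twistor field equation. In section~\ref{sec:spacetime} we recover the space-time metrics. In section~\ref{sec:cca} we derive the algebras and decide when two of them are isomorphic. Section~\ref{sec:discussion} lists some open directions, and two steps of the proofs are given in the appendices.

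\section{Backreaction of general twistor defects}\label{sec:defects}

We use coordinates $(\lambda,\mu)\in\C^2\times\C^2$ on non-projective twistor space and omit dots on indices. For two-component spinors we set
\[
\la ab\ra=a_0b_1-a_1b_0\,,\qquad \hat a=(-\bar a_1,\bar a_0)\,,\qquad \check a=\hat a/|a|^2\,,\qquad \bar e(a)=\la\check a\,\dd\check a\ra\,,
\]
with square brackets in place of angle brackets for $\mu$. Thus $\la a\check a\ra=1$, and $\bar e(\lambda)$ is a $(0,1)$-form of weight $-2$ with $\bar\partial\bar e(\lambda)=4\pi^2\bar\delta^2(\lambda)$. The Poisson bracket is defined by
\begin{equation}\label{eq:bracket}
\{\mu_0,\mu_1\}=1\,,\qquad\{\lambda_0,\lambda_1\}=\Lambda\,,\qquad\{\lambda_\alpha,\mu_\beta\}=0\,.
\end{equation}
We normalise metrics to have scalar curvature $12\Lambda$.

In the Mason-Wolf action \cite{MW}, a $(0,1)$-form $h$ of weight 2 deforms $\bar\partial$ to $\bar\nabla=\bar\partial+\{h,\ \}$, and a Lagrange multiplier of weight $-6$ imposes integrability. To integrate this multiplier over a twistor line we need a quartic on that line. With defects on $\lambda=0$ and $\mu=0$, the field equation reads
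\begin{equation}\label{eq:sourced}
\bar\partial h+\tfrac12\{h,h\}=2\pi^2\big(q(\mu)\,\bar\delta^2(\lambda)+p(\lambda)\,\bar\delta^2(\mu)\big)\,.
\end{equation}
We call a quartic real if $q(\hat\mu)=\overline{q(\mu)}$. For $p=0$ and any $q$, equation \eqref{eq:sourced} is solved by
\begin{equation}\label{eq:single}
h=\tfrac12\,q(\mu)\,\bar e(\lambda)\,.
\end{equation}
As in \cite{thesis}, the non-linear term vanishes because the holomorphic derivatives of $\bar e$ are proportional to $\bar e$. The difficulty lies in identifying the geometry and in including both defects.

\subsection*{The deformed symplectic form}

For $\Lambda\neq0$, define
\begin{equation}\label{eq:theta}
\theta_h=\tfrac12[\mu\,\dd\mu]+\tfrac1{2\Lambda}\la\lambda\,\dd\lambda\ra-h\,,\qquad\omega_h=\dd\theta_h\,.
\end{equation}
The form $\omega_0$ corresponds to \eqref{eq:bracket}, with the convention that contracting the vector field $\{f,\ \}$ into $\omega_0$ gives $-\partial f$. Write $h=h_A\,\dd\bar z^A$, where $z^A$ runs over the four coordinates.

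\begin{lem}\label{lem:rank}
The equation $\bar\partial h+\frac12\{h,h\}=0$ holds if and only if $\omega_h^3=0$. In this case the kernel of $\omega_h$ is spanned by the vector fields $V_A=\partial/\partial\bar z^A+\{h_A,\ \}$, and on $\bar\nabla$-holomorphic functions the bracket defined by $\omega_h$ equals \eqref{eq:bracket}.
\end{lem}

\begin{proof}
On undeformed $(1,0)$-vectors $U$, the form $\omega_h$ equals $\omega_0$ and is non-degenerate. Moreover $\omega_h(V_A,U)=-Uh_A+Uh_A=0$, while
\[
\omega_h(V_A,V_B)=\{h_A,h_B\}-V_Ah_B+V_Bh_A=-\big(\bar\partial_Ah_B-\bar\partial_Bh_A+\{h_A,h_B\}\big)\,.
\]
So $\omega_h$ has rank four exactly when the field equation holds. A holomorphic function is annihilated by the $V_A$, so its Hamiltonian vector field can be computed on the complementary space of $(1,0)$-vectors, where $\omega_h=\omega_0$.
\end{proof}

The backreacted twistor space $\PT$ is the projectivisation of the open set on which the $V_A$ and their conjugates are independent. For $\Lambda\neq0$ it carries the holomorphic contact form $\theta_h$.

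\subsection*{A symplectic model for the defect}

Let $\mathcal N$ be the space of triples $(a,b,s)\in\C^2\times\C^2\times\C$ with $\la ab\ra=1$. On it we introduce a one-form and a symmetric $2\times2$ matrix,
\begin{equation}\label{eq:N}
\vartheta=\tfrac12\big(\la a\,\dd a\ra-s\la b\,\dd b\ra\big)\,,\qquad \bY=aa-s\,bb\,,\qquad\det\bY=-s\,.
\end{equation}
This is the product of $\mathrm{SL}(2,\C)$ with its regular Slodowy slice, as studied in \cite{Bielawski}. In terms of $e^+=\la a\,\dd a\ra$, $e^-=\la b\,\dd b\ra$ and $e^0=\la a\,\dd b\ra=\la b\,\dd a\ra$ we have $\dd a=e^+b-e^0a$ and $\dd b=e^0b-e^-a$. Hence
\[
\dd\vartheta=(e^++s\,e^-)\wedge e^0+\tfrac12\,e^-\wedge\dd s\,,
\]
which is non-degenerate. The Hamiltonian flow of $s$ is
\begin{equation}\label{eq:flow}
\dot a=2s\,b\,,\qquad\dot b=2a\,,\qquad \dot s=0\,.
\end{equation}
It fixes $\bY$, so $s$ Poisson commutes with every component of $\bY$.

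\subsection*{Superposing two defects}

We extend $q$ to a quadratic form on symmetric matrices, with $q(\mu\mu)=q(\mu)$, and do the same for $p$. Each extension is unique up to a multiple of the determinant. We fix any choice.

For $\Lambda\neq0$, equip $\mathcal N\times\mathcal N$ with the symplectic potential $\Lambda^{-1}\vartheta_1+\vartheta_2$. Let $\mathcal C$ be the common zero set of
\begin{equation}\label{eq:constraints}
\Phi_1=s_1-\Lambda\,q(\bY_2)\,,\qquad\Phi_2=s_2-p(\bY_1)\,.
\end{equation}
Since $s_i$ commutes with $\bY_i$, we have $\{\Phi_1,\Phi_2\}=0$.

\begin{thm}\label{thm:two}
Let $Q,P$ be smooth functions on an open subset of $\{\lambda\ne0,\ \mu\neq0\}$ that solve
\begin{equation}\label{eq:QP}
Q=q\big(\mu\mu-P\,\check\mu\check\mu\big)\,,\qquad P=p\big(\lambda\lambda-\Lambda Q\,\check\lambda\check\lambda\big)\,,
\end{equation}
and suppose that the Jacobian of this system with respect to $(Q,P)$ is invertible. Then
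\begin{equation}\label{eq:h}
h=\tfrac12\,Q\,\bar e(\lambda)+\tfrac12\,P\,\bar e(\mu)
\end{equation}
obeys $\bar\partial h+\frac12\{h,h\}=0$. For $\Lambda\neq0$, consider the map
\[
\iota(\lambda,\mu)=(\lambda,\check\lambda,\Lambda Q\,;\ \mu,\check\mu,P)\in\mathcal C\,.
\]
Local holomorphic functions on $\mathcal C$ that are invariant under the flows of $\Phi_1,\Phi_2$ pull back by $\iota$ to $\bar\nabla$-holomorphic functions. Their bracket \eqref{eq:bracket} is that of the symplectic reduction.
\end{thm}

\begin{proof}
Let $\Lambda\neq0$. Equations \eqref{eq:QP} say that $\iota$ maps into $\mathcal C$, and the Jacobian condition makes $\dd\Phi_1,\dd\Phi_2$ independent along the image. As the constraints commute, $\mathcal C$ is coisotropic of codimension two there. The symplectic form therefore has rank four on $\mathcal C$, with kernel spanned by the two flows. From \eqref{eq:N} and \eqref{eq:theta},
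\[
\iota^*(\Lambda^{-1}\vartheta_1+\vartheta_2)=\theta_h\,.
\]
Hence $\omega_h^3=0$, and Lemma~\ref{lem:rank} gives the field equation.

Since $\omega_h$ has rank exactly four, the differential of $\iota$ maps the complexified tangent space onto the holomorphic tangent space of the reduction, with kernel $\ker\omega_h$. This proves the statements about functions. At $\Lambda=0$ the Jacobian is triangular, so the solution continues smoothly to small $\Lambda$, and the field equation follows by continuity.
\end{proof}

Fix a compact subset of $\CP^3$ that avoids the two lines. For small couplings the implicit function theorem gives a unique small solution of \eqref{eq:QP} over this set, and it has weight four. To first order in the couplings, $Q=q(\mu)$ and $P=p(\lambda)$, so \eqref{eq:h} is a non-linear completion of the sum of the fields of the two defects. When both are present, this is the sense in which we solve \eqref{eq:sourced}. We do not assign values to higher-order contact terms on the defects themselves.

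If one of $\Lambda,p,q$ vanishes, the solution is explicit and no smallness is needed. For $p=0$ it is \eqref{eq:single}. For $\Lambda=0$ it is $P=p(\lambda)$ and $Q=q(\mu\mu-p(\lambda)\check\mu\check\mu)$. Taking both quadratic forms to be squares of linear forms, and expanding, gives the four terms of the $A_1$-ALF solution in \cite{thesis}.

\section{Space-time metrics from the defects}\label{sec:spacetime}

For real $\Lambda,p,q$, the map $(\lambda,\mu)\mapsto(\hat\lambda,\hat\mu)$ sends $h$ and $\theta_h$ to their complex conjugates and defines a real structure on $\PT$. We use the non-linear graviton theorem in the following form \cite{Penrose,Ward}. Near a real line with normal bundle $\mathcal O(1)\oplus\mathcal O(1)$ that is transverse to the contact distribution, the real lines form a four-manifold with a self-dual Einstein metric. For $\Lambda=0$ the contact structure is replaced by the fibration over $\CP^1$ and the symplectic form on its fibres.

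Such lines persist under small deformations, and depend smoothly on the parameters \cite{Kodaira}. So for small real $p,q$, Theorem~\ref{thm:two} defines a self-dual Einstein metric on any compact region of the undeformed space-time that avoids the defects and the conformal boundary. For a single defect we can identify this metric.

\subsection*{The Pedersen metric}

Let $\sigma_i$ be the left-invariant forms on the unit three-sphere, with $\dd\sigma_1=2\sigma_2\wedge\sigma_3$ and cyclic. The Pedersen metric is
\begin{equation}\label{eq:pedersen}
\dd s^2=\frac{l^2}{(1-x)^2}\left[\frac{1-\gamma^2x}{x\rho^2}\,\dd x^2+4x(1-\gamma^2x)(\sigma_1^2+\sigma_2^2)+\frac{4x\rho^2}{1-\gamma^2x}\,\sigma_3^2\right],\qquad\rho^2=1-\gamma^2x^2\,.
\end{equation}
It is complete on the ball $0\le x<1$ for real $\gamma^2\le1$. Setting $x=r^2/l^2$ and $\gamma^2=-\nu^2l^2$ gives the form used in \cite{thesis}.

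\begin{thm}\label{thm:pedersen}
Let $\Lambda=-1/l^2$, $p=0$ and $q=m\eta^2$, where $\eta=\mu_0\mu_1$ and $m$ is real with $\gamma^2=m/\Lambda\le1$. Then the twistor space of \eqref{eq:pedersen} over the whole ball $0\le x<1$ embeds as an open subset of $\PT$. The embedding preserves the complex, contact and real structures.
\end{thm}

\begin{proof}
The case $m=0$ is the usual embedding of the twistor space of hyperbolic space, so let $m\neq0$. Put $k=\gamma\Lambda$, so that $\Lambda q=k^2\eta^2$ with $k$ real or imaginary.

\emph{A linear model.} The spinors $\zeta_\pm=\lambda\pm k\eta\check\lambda$ satisfy
\begin{equation}\label{eq:quadric}
\la\zeta_+\zeta_-\ra=-2k\mu_0\mu_1\,,
\end{equation}
and $\theta_h$ is the pullback of
\[
\Theta=\tfrac12[\mu\,\dd\mu]+\tfrac1{4\Lambda}\big(\la\zeta_+\dd\zeta_-\ra+\la\zeta_-\dd\zeta_+\ra\big)\,.
\]
Consider the transformation
\begin{equation}\label{eq:gauge}
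(\zeta_+,\zeta_-,\mu_0,\mu_1)\mapsto(e^\tau\zeta_+,\,e^{-\tau}\zeta_-,\,e^{\gamma\tau}\mu_0,\,e^{-\gamma\tau}\mu_1)\,.
\end{equation}
On the quadric \eqref{eq:quadric} it changes $\Theta$ by $(k/\Lambda-\gamma)\eta\,\dd\tau=0$, even for non-constant $\tau$.

The region $|k\eta|<|\lambda|^2$ corresponds exactly to the points of the quadric with $|\zeta_+|=|\zeta_-|$ and $\zeta_+^\dagger\zeta_->0$. Indeed, these conditions say that $\frac12(\zeta_+-\zeta_-)$ is orthogonal to $\lambda=\frac12(\zeta_++\zeta_-)$ and shorter than it, and then \eqref{eq:quadric} fixes it to be $k\eta\check\lambda$. Any point of the quadric with $\operatorname{Re}\zeta_+^\dagger\zeta_->0$ is moved smoothly into this region by
\begin{equation}\label{eq:tau}
\tau=\tfrac12\log\frac{|\zeta_-|}{|\zeta_+|}+\tfrac{i}{2}\arg(\zeta_+^\dagger\zeta_-)\,,
\end{equation}
where we take the principal argument.

\emph{The twistor lines.} Let $y=|y|\,g^{-1}$ with $g\in\mathrm{SU}(2)$ be a point of $\mathbb R^4$, and let $\varsigma=\mathrm{diag}(1,-1)$. For a non-zero spinor $\pi$, set
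\begin{equation}\label{eq:lines}
\mu=y\pi\,,\qquad\zeta_\pm=\pi\mp\tfrac k2\,y^\dagger\varsigma y\,\pi\,.
\end{equation}
With $\xi=g^{-1}\pi$ and $\delta=-k|y|^2/2$ this reads $\mu=|y|\xi$ and $\zeta_\pm=g(1\pm\delta\varsigma)\xi$. Then
\[
\la\zeta_+\zeta_-\ra=4\delta\,\xi_0\xi_1=-2k\mu_0\mu_1\,,\qquad\operatorname{Re}\zeta_+^\dagger\zeta_-=(1-|\delta|^2)|\xi|^2\,.
\]
So for $|\delta|<1$, applying \eqref{eq:gauge} with \eqref{eq:tau} gives a smooth map $\Xi:(y,\pi)\mapsto(\lambda,\mu)$ that commutes with complex rescalings of $\pi$. It also commutes with the hat operation, which exchanges $\zeta_\pm$ when $k$ is real and preserves them when $k$ is imaginary.

\emph{The metric.} Write $g^{-1}\dd g=\sigma_iT_i$, where the $T_i$ are $i$ times the Pauli matrices. Substituting \eqref{eq:lines} into $\Theta$, the terms in $\dd|y|$ cancel and we find
\[
2\Lambda\,\Xi^*\theta_h=(1+\delta^2+\Lambda|y|^2)\la\xi\,\dd\xi\ra+\big\la\xi,\big((1-\delta^2)(\sigma_1T_1+\sigma_2T_2)+(1+\delta^2)\sigma_3T_3\big)\xi\big\ra\,.
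\]
Define $x=-\Lambda|y|^2/(1+\delta^2)$. Then $(1-\delta^2)/(1+\delta^2)=\rho$. As $|\delta|$ runs from $0$ to $1$, $x$ increases from $0$ to $\infty$ if $\gamma^2<0$, and from $0$ to $1/|\gamma|$ if $\gamma^2>0$. In both cases the whole ball is covered. We now have
\begin{equation}\label{eq:pullback}
2\Lambda\,\Xi^*\theta_h=(1+\delta^2)(1-x)\,\la\xi,\dd\xi+A\xi\ra\,,\qquad A=\frac{\rho\,(\sigma_1T_1+\sigma_2T_2)+\sigma_3T_3}{1-x}\,.
\end{equation}
For $A=\sum a_i\sigma_iT_i$ the curvature is $F^i=\dd a_i\wedge\sigma_i+2(a_i-a_ja_k)\sigma_j\wedge\sigma_k$, with $(ijk)$ cyclic. This gives
\begin{align*}
(1-x)^2F^1&=\rho^{-1}(1-\gamma^2x)\,\dd x\wedge\sigma_1-2x\rho\,\sigma_2\wedge\sigma_3\,,\\
(1-x)^2F^3&=\dd x\wedge\sigma_3-2x(1-\gamma^2x)\,\sigma_1\wedge\sigma_2\,,
\end{align*}
and $F^2$ is like $F^1$. Hence $F^i=\Sigma^i/2l^2$, where $\Sigma^i=E^0\wedge E^i-E^j\wedge E^k$ is built from the diagonal orthonormal coframe of \eqref{eq:pedersen}. By the Bianchi identity the $\Sigma^i$ are covariantly closed, so $A$ is the Levi-Civita connection on the corresponding spin bundle.

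The twistor contact form of a self-dual Einstein metric is $\la\xi,\dd\xi+A\xi\ra$, and its differential is a holomorphic symplectic form on the non-zero spinors \cite{Ward,Salamon}. The prefactor in \eqref{eq:pullback} is absorbed by a real rescaling of $\xi$. So $\Xi$ pulls back $\omega_h$ to a constant multiple of this symplectic form. It is therefore a local diffeomorphism that matches the kernels of the two forms, and thus their complex structures. At $y=0$ all expressions are smooth in $(y,\pi)$, and $\Xi$ agrees to first order with $(y,\pi)\mapsto(\pi,y\pi)$, so the same holds there. In appendix~\ref{app:injective} we show that $\Xi$ is injective.
\end{proof}

\subsection*{A defect at the origin}

Now take $\Lambda<0$, $q=0$ and $p=c^2(\lambda_0\lambda_1)^2$ with $c>0$. Exchanging $\lambda$ and $\mu$, while replacing $(\Lambda,h)$ by $(1/\Lambda,\Lambda h)$, multiplies $\theta_h$ by a constant. We are then in the previous case with $|\gamma|=|\Lambda|c$, and the ball around the defect has become the region $x>1$.

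For $|\gamma|<1$, the lines \eqref{eq:lines} and the calculation of the metric remain valid on $1<x<1/|\gamma|$. They show that there $\PT$ is locally the twistor space of \eqref{eq:pedersen}, up to homothety. At $x=1/|\gamma|$ the function $\rho$ vanishes. Using $\rho\,\dd\rho=-\gamma^2x\,\dd x$, the $(x,\sigma_3)$ part of the metric approaches a constant times
\[
\dd\rho^2+\frac{4\rho^2}{(1-|\gamma|)^2}\,\sigma_3^2\,.
\]
On $S^3/\mathbb Z_n$ the Hopf fibre has length $2\pi/n$, and $x$ is a smooth function of $\rho^2$. So the metric closes smoothly on a two-sphere exactly when
\begin{equation}\label{eq:bolt}
|\Lambda|\,c=1-\frac2n\,,\qquad n\geq3\,.
\end{equation}
These are the self-dual AdS-Taub-bolt metrics on disc bundles of degree $-n$ \cite{Pedersen}, as conjectured in \cite{thesis}. Note that the $\mathbb Z_2$ quotient of the Eguchi-Hanson case must be replaced by $\mathbb Z_n$, since $n=2$ in \eqref{eq:bolt} forces $\Lambda=0$.

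\subsection*{Triaxial black holes}

For general $q$, the field \eqref{eq:single} is still invariant under the $\mathrm{SU}(2)$ acting on $\lambda$. This symmetry is enough to identify the metric.

\begin{thm}\label{thm:triaxial}
Let $\Lambda$ and $q$ be real and $p=0$. Near the line $L=\{\mu=0\}$, the space $\PT$ is the twistor space of a self-dual Einstein metric $g(\Lambda,q)$. This metric has an isometric $\mathrm{SU}(2)$ action with an isolated fixed point $o$, and its Weyl spinor at $o$ is $\kappa q$ for a universal constant $\kappa\neq0$.

Conversely, near an isolated fixed point, every self-dual Einstein metric with an isometric $\mathrm{SU}(2)$ action is isometric to some $g(\Lambda,q)$.
\end{thm}

\begin{proof}
The field $h$ vanishes to fourth order on $L$, and $\{h,\ \}$ vanishes to third order. So $L$ remains a real holomorphic line with the undeformed normal bundle and contact form, and the non-linear graviton theorem applies. The tangent space at the corresponding point $o$ is the space of sections $\mu=y\lambda$, with the undeformed metric $4|\dd y|^2$. The group acts on it by $y\mapsto yg^{-1}$, so $o$ is an isolated fixed point.

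We next show that any metric with such a symmetry is determined by $\Lambda$ and $\Psi(o)$, where $\Psi$ is the Weyl spinor. Einstein metrics are analytic \cite{DK}, so the germ at $o$ is determined by the derivatives $\nabla^n\Psi(o)$. By the Bianchi and Ricci identities, $\nabla^n\Psi$ equals its totally symmetric part plus a universal polynomial in $\Lambda$ and lower derivatives. This is Penrose's exact-set property \cite[\S5.10]{PR}. The symmetric part lies in
\[
\mathrm{Sym}^nS\otimes\mathrm{Sym}^{n+4}\dot S\,,
\]
where $S$ and $\dot S$ are the undotted and dotted spin spaces.

At an isolated fixed point, $\mathrm{SU}(2)$ acts in the fundamental representation on one spin space and trivially on the other. If it acts on $S$, invariance forces the symmetric parts with $n\geq1$ to vanish. If it acts on $\dot S$, they all vanish and the curvature is constant. This proves the claim.

It remains to compute $\Psi(o)$ for $g(\Lambda,q)$. It depends smoothly on $(\Lambda,q)$, including at $(0,0)$, because the twistor lines and hence the conformal structure do. Rescaling $\mu$ by $t>0$ identifies $g(t^2\Lambda,t^2q)$ with $t^{-2}g(\Lambda,q)$. So in an orthonormal frame $\Psi(o)$ is homogeneous of degree one in $(\Lambda,q)$, and hence linear. Covariance under the $\mathrm{SU}(2)$ acting on $\mu$ gives $\Psi(o)=\kappa q$.

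If $\kappa$ were zero, every $g(\Lambda,q)$ would have constant curvature by the uniqueness just proved. This contradicts Theorem~\ref{thm:pedersen}. Thus every value of $\Psi(o)$ is attained, and the converse follows from uniqueness.
\end{proof}

Hitchin \cite{Hitchin} showed that each left-invariant conformal structure on $S^3$ is the conformal infinity of a complete $\mathrm{SU}(2)$-invariant self-dual Einstein metric on the ball. By Theorem~\ref{thm:triaxial}, each of these metrics is the analytic continuation of a single-defect backreaction. A real quartic is equivalent to a real trace-free symmetric $3\times3$ matrix, and it is a perfect square exactly when two eigenvalues coincide. The non-square quartics are therefore the triaxial case.

\section{Celestial chiral algebras from the reduction}\label{sec:cca}

Following \cite{thesis}, we build the CCA from monomials of weight two in the deformed holomorphic coordinates. By Theorem~\ref{thm:two}, we can obtain these coordinates and their brackets by gauge fixing the flows on $\mathcal C$. We do this for $\Lambda\neq0$. The resulting formulae are regular at $\Lambda=0$ and hold there by continuity.

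Write $X=\bY_{00}$, $Y=\bY_{11}$, $Z=\bY_{01}$ and $u=Y/X$. On $\mathcal N$ we impose
\begin{equation}\label{eq:slice}
a_0b_1+a_1b_0=0\,.
\end{equation}
Then $b=\frac12(-1/a_1,1/a_0)$. With $z=a_0a_1$, we find $\la b\,\dd b\ra=-\la a\,\dd a\ra/4z^2$, $Z=z+s/4z$ and $u=(a_1/a_0)^2$. It follows that
\begin{equation}\label{eq:darboux}
\vartheta=\tfrac14\,Z\,\dd\log u\,,\qquad X^2=\frac{Z^2-s}{u}\,,\qquad Y=uX\,.
\end{equation}

\subsection*{A six-parameter deformation of $\mathcal Lw_\wedge$}

Let $p=0$. Then $s_2=0$, the spinor $b_2$ drops out and $a_2=\mu$. The flow of $\Phi_1/\Lambda$ is \eqref{eq:flow} together with $\dot\mu=-\{q,\mu\}$, where $s=\Lambda q(\mu)$ is conserved. The components $X,Y,Z$ of
\[
\bY=\lambda\lambda-\Lambda q(\mu)\,\check\lambda\check\lambda
\]
are invariant under this flow and hence holomorphic.

Put $f_\alpha=\check\lambda_\alpha/\lambda_\alpha$. Starting from $(a,b)=(\lambda,\check\lambda)$, the flow gives
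\[
\sqrt s\;b_\alpha/a_\alpha=\tanh\big(2\sqrt s\,t+\artanh(\sqrt sf_\alpha)\big)\,.
\]
It reaches \eqref{eq:slice} at time $-T$, where $T$ is given below. The value of $\mu$ at that time is
\begin{equation}\label{eq:phi}
\phi=\exp\big(T\{q,\ \}\big)\,\mu\,,\qquad T=\frac{\artanh(\sqrt sf_0)+\artanh(\sqrt sf_1)}{4\sqrt s}\,,
\end{equation}
with $T$ held fixed along the flow. Thus $\phi_0,\phi_1$ are holomorphic near $\{\mu=0,\ \lambda_0\lambda_1\neq0\}$, and $q(\phi)=q(\mu)$. For generic $q$ they are elliptic functions of $T$, but their brackets are algebraic.

\begin{thm}\label{thm:algebra}
The holomorphic coordinates $\phi_\alpha$ of weight one and $X,Y,Z$ of weight two generate the graded Poisson algebra
\[
R=\C[\phi_0,\phi_1,Z,X^{\pm1},Y^{\pm1}]\big/\big(XY-Z^2+\Lambda q(\phi)\big)\,,
\]
with brackets
\begin{equation}\label{eq:brackets}
\begin{gathered}
\{\phi_0,\phi_1\}=1\,,\qquad\{X,Y\}=4\Lambda Z\,,\qquad\{X,Z\}=2\Lambda X\,,\qquad\{Y,Z\}=-2\Lambda Y\,,\\
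\{\phi_\alpha,Z\}=0\,,\qquad\{\phi_\alpha,X\}=-\frac{\Lambda\{\phi_\alpha,q\}}{2Y}\,,\qquad\{\phi_\alpha,Y\}=-\frac{\Lambda\{\phi_\alpha,q\}}{2X}\,.
\end{gathered}
\end{equation}
\end{thm}

\begin{proof}
By \eqref{eq:darboux}, the reduced symplectic potential is $\frac12[\phi\,\dd\phi]+\frac1{4\Lambda}Z\,\dd\log u$. So $\{\phi_0,\phi_1\}=1$ and $\{Z,\log u\}=4\Lambda$, while $\phi$ commutes with $Z$ and $u$. Applying the Leibniz rule to $X^2=(Z^2-\Lambda q)/u$ and $Y^2=u(Z^2-\Lambda q)$ gives \eqref{eq:brackets}.
\end{proof}

The CCA $\fg(\Lambda,q)$ is the weight-two part $R_2$ of $R$. A basis is given by $\phi_0^r\phi_1^{r'}X^iY^jZ^n$, with $r,r'\geq0$, $i,j\in\mathbb Z$, $n\in\{0,1\}$ and $r+r'+2(i+j+n)=2$. For polynomials $f,f'$ in $\phi$, and with $I=i+i'$, $J=j+j'$, $N=n+n'$, the commutation relations are
\begin{equation}\label{eq:CCA}
\begin{aligned}
\{fX^iY^jZ^n,\,f'X^{i'}Y^{j'}Z^{n'}\}={}&\{f,f'\}\,X^IY^JZ^N\\
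&+2\Lambda\big((i-j)n'-(i'-j')n\big)\,ff'\,X^IY^JZ^{N-1}\\
&+4\Lambda(ij'-ji')\,ff'\,X^{I-1}Y^{J-1}Z^{N+1}\\
&-\frac\Lambda2\big((i'+j')f'\{f,q\}-(i+j)f\{f',q\}\big)X^{I-1}Y^{J-1}Z^N\,.
\end{aligned}
\end{equation}
Higher powers of $Z$ are removed using $Z^2=XY+\Lambda q$. The Jacobi identity is inherited from \eqref{eq:bracket}.

At $q=0$ we recover the $\mathbb Z_2$-invariant part of the algebra of \cite{TZ,BBHKMS}, and at $\Lambda=0$ we recover $\mathcal Lw_\wedge$. For $q=m\eta^2$ we have $\{\phi_0,q\}=2m\eta\phi_0$. Then \eqref{eq:brackets} is the bracket conjectured in \cite{BH,thesis}, where the coupling $m$ is written as $\nu^2/2$.

In this last case the choice of coordinates needs some care. Stopping the flow at $b_0=0$ or at $b_1=0$ gives the two patchwise coordinates of \cite{BH}. In these gauges $\vartheta=\frac12\la a\,\dd a\ra$, so they commute with $X=a_0^2$ or $Y=a_1^2$ respectively, and neither obeys the conjectured bracket. The coordinate that does is their geometric mean \eqref{eq:phi},
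\[
\phi_0=\mu_0\prod_{\alpha=0,1}\left(\frac{1-k\eta f_\alpha}{1+k\eta f_\alpha}\right)^{\gamma/4},\qquad\phi_1=\eta/\phi_0\,.
\]

\subsection*{Including the second defect}

With both defects present we impose \eqref{eq:slice} on both copies of $\mathcal N$. At zero coupling the flows are $b_i\mapsto b_i+2t_ia_i$, and they are transverse to this slice where $\lambda_0\lambda_1\mu_0\mu_1\neq0$. So over compact subsets of that region, and for small couplings, each point flows to a unique nearby point of the slice. The values of $X_i,Y_i,Z_i$ at that point are holomorphic coordinates of weight two. They obey
\begin{equation}\label{eq:relations}
X_iY_i=Z_i^2-H_i\,,\qquad H_1=\Lambda q(\bY_2)\,,\qquad H_2=p(\bY_1)\,.
\end{equation}

Let $\{\ ,\ \}_0$ be the linear bracket in which the two triples commute with each other, the first obeys the $\mathfrak{sl}_2$ relations in \eqref{eq:brackets}, and the second obeys them with $\Lambda$ replaced by $1$. Define
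\[
\mathcal E_i=\frac12\left(\frac1{Y_i}\frac\partial{\partial X_i}+\frac1{X_i}\frac\partial{\partial Y_i}\right),\qquad M_{ij}=\delta_{ij}+\mathcal E_jH_i\,,\qquad\det M=1-\Lambda(\mathcal E_2q)(\mathcal E_1p)\,.
\]

\begin{thm}\label{thm:algebra2}
On the ring $\C[Z_i,X_i^{\pm1},Y_i^{\pm1},(\det M)^{-1}]$ modulo \eqref{eq:relations}, the twistor bracket is
\begin{equation}\label{eq:bracket2}
\{F,G\}=\{F,G\}_0-\sum_{i,j}(M^{-1})_{ij}\Big((\mathcal E_iF)\{H_j,G\}_0+(\mathcal E_iG)\{F,H_j\}_0\Big)\,.
\end{equation}
\end{thm}

\begin{proof}
Use $(Z_i,u_i,s_i)$, with $s_i=Z_i^2-X_iY_i$, as local coordinates on the space of the two triples. Then $\mathcal E_i=-\partial/\partial s_i$. By \eqref{eq:darboux}, the reduced bracket is canonical in $(Z_i,\log u_i)$, with the $s_i$ eliminated through $s_i=H_i$. The bracket $\{\ ,\ \}_0$ is the same canonical bracket with the $s_i$ held fixed.

Let $\dd_0$ be the differential at fixed $s_i$. Differentiating $s_i=H_i$ gives $M_{ij}\dd s_j=\dd_0H_i$, so
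\[
\dd F=\dd_0F-(\mathcal E_iF)(M^{-1})_{ij}\,\dd_0H_j\,.
\]
We insert this into the canonical bracket. The term quadratic in $M^{-1}$ vanishes because $\{H_1,H_2\}_0=0$, leaving \eqref{eq:bracket2}.
\end{proof}

The weight-two part of this ring is a Lie algebra depending on the eleven couplings $(\Lambda,p,q)$. When $p=0$ or $\Lambda=0$ we have $\det M=1$, and the functions polynomial in $\bY_2$ form a subalgebra. For $p=0$ this subalgebra is $\fg(\Lambda,q)$, with $\bY_2=\phi\phi$. For $\Lambda=0$, the triple $\bY_1=\lambda\lambda$ is central and $X_2Y_2=Z_2^2-p(\lambda)$. When $p$ is a square this is the Eguchi-Hanson algebra of \cite{BHS}. So the Eguchi-Hanson, AdS$_4$ and Pedersen algebras all follow from \eqref{eq:bracket2} by specialising the couplings.

\subsection*{The algebra determines the metric}

In the coordinates $(\phi,Z,\log u)$ the bracket does not depend on $q$. One might therefore suspect that the deformation \eqref{eq:CCA} can be removed by a change of basis. This is not the case.

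\begin{thm}\label{thm:torelli}
Let $\Lambda,\Lambda'\neq0$, let $q$ be a quartic that is not a perfect square, and let $q'$ be any quartic. Then $\fg(\Lambda,q)$ and $\fg(\Lambda',q')$ are isomorphic Lie algebras if and only if $q/\Lambda$ and $q'/\Lambda'$ are related by $\mathrm{SL}(2,\C)$.
\end{thm}

\begin{proof}
If the quartics are related, an isomorphism is given by acting with $\mathrm{SL}(2,\C)$ on $\phi$ and rescaling $X,Y,Z$ by $\Lambda/\Lambda'$.

Conversely, we show in appendix~\ref{app:product} that any isomorphism of the Lie algebras extends to an isomorphism $\chi$ of the graded Poisson algebras $R^{\rm ev}=\bigoplus_nR_{2n}$. Put $\Delta=Z^2-\Lambda q$, so that $R=\C[\phi,Z,X^{\pm1},\Delta^{-1}]$. Since $q$ is not a square, $\Delta$ is irreducible and the units of $R^{\rm ev}$ are the non-zero multiples of $X^iY^j$. Modulo constants they form a lattice of rank two. If $q'$ were a non-zero square, $\Delta'$ would factorise and the rank would be three. So either $q'$ is not a square or $q'=0$.

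Consider the derivation $D=u^{-1}\{u,\ \}$, which equals $-4\Lambda\,\partial_Z$ at fixed $\phi$ and $u$. From $X^2=\Delta/u$ we get $DX^2=-8\Lambda Z/u$ and $D^2X^2=32\Lambda^2/u$. Therefore
\begin{equation}\label{eq:invariant}
\frac{(DX^2)^2-2X^2D^2X^2}{(D^2X^2)^2}=\frac{q}{16\Lambda}\,.
\end{equation}

Suppose $q'$ is not a square. The units of weight zero are generated by $u$ and constants, so $\chi(u)=c\,u'^{\pm1}$ and $\chi(X)=c'X'u'^n$. Then $\chi$ sends $D$ to $\pm D'$. The left side of \eqref{eq:invariant} is unchanged by this sign, and by multiplying $X$ by a unit in the kernel of $D$. Hence $\chi(q/\Lambda)=q'/\Lambda'$. If $q'=0$, the same argument applies with $u'$ replaced by $Z'/X'$, whose square is $u'$, and with $D'$ replaced by $D'/2$. It gives $\chi(q)=0$, which is impossible.

Finally, $R$ is a free module over $\C[\phi,u^{\pm1},Z,\Delta^{-1}]$ with basis $1,X$. As $\sqrt\Delta$ is not rational in $Z$, the kernel of $D$ in $R^{\rm ev}$ is $\C[\phi]^{\rm ev}[u^{\pm1}]$, and likewise for $D'$. The map $\chi$ identifies these kernels, in which $u$ and $u'$ are central. Dividing by the ideal $(u-1)$ and its image gives a graded Poisson automorphism of $\C[\phi]^{\rm ev}$ taking $q/\Lambda$ to $q'/\Lambda'$. It is determined by its action on the quadratics, which form $\mathfrak{sl}_2$. All automorphisms of $\mathfrak{sl}_2$ are inner, so it comes from $\mathrm{SL}(2,\C)$.
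\end{proof}

Two real quartics that are related by $\mathrm{SL}(2,\C)$ have the same eigenvalues as symmetric $3\times3$ matrices, so they are related by $\mathrm{SU}(2)$. Together with Theorem~\ref{thm:triaxial}, this shows that two triaxial metrics $g(\Lambda,q)$, with non-zero $\Lambda$ of the same sign, have isomorphic CCAs exactly when they are homothetic near their nuts.

\section{Discussion}\label{sec:discussion}

The quartic that couples a defect to self-dual gravity has appeared in three roles. It is the Weyl spinor at the nut, it deforms the relation $XY=Z^2$ among the twistor coordinates, and in the triaxial case it labels the isomorphism class of the CCA. Several questions remain open.

\paragraph{Global triaxial twistor spaces.} For a non-square quartic we identified the twistor space only near the line of the nut. This fixes the metric by analyticity. We have not shown that the twistor space of the complete Hitchin metric fits inside $\PT$, as it does in the Pedersen case.

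\paragraph{Two-defect metrics.} We have the twistor space and the algebra for two defects, but no closed formula for the metric. When both quartics are squares we expect the quaternionic double Taub-NUT metrics of \cite{CIV}. Generic $p$ and $q$ break every continuous isometry of the background, so a symmetry reduction will not be available.

\paragraph{Splitting functions.} In \cite{BHS} the twistor algebra was compared with collinear limits on Eguchi-Hanson space. We have made no such comparison for $\Lambda\neq0$. It would be interesting to see the last line of \eqref{eq:CCA} emerge from boundary correlators on a triaxially squashed sphere.

\appendix

\section{Injectivity of the Pedersen embedding}\label{app:injective}

A local diffeomorphism that is injective on a dense open set is injective. So it is enough to consider $\Xi$ where $\eta\neq0$.

The map $\Xi$ is equivariant for $\mathrm{SU}(2)\times\mathrm U(1)\times\C^*$. This group acts on the source and target by
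\[
(y,\pi)\mapsto(e^{i\alpha\varsigma}yg^{-1},\,tg\pi)\,,\qquad(\lambda,\mu)\mapsto(tg\lambda,\,te^{i\alpha\varsigma}\mu)\,.
\]
Where $\eta\neq0$, both actions are free apart from the common $\mathbb Z_2$ generated by $(-1,-1,-1)$. So $\Xi$ is injective on each orbit and induces a local diffeomorphism between the two-dimensional orbit spaces. Coordinates on the first are $|\delta|$ and an angle $\psi\in(0,\pi)$ with $\tan(\psi/2)=|\xi_1/\xi_0|$. Coordinates on the second are $|\mu_0|/|\lambda|$ and $|\mu_1|/|\lambda|$.

Put $\beta=|k\eta|/|\lambda|^2<1$. The two ratios
\[
\frac{|\la\zeta_+\zeta_-\ra|}{|\zeta_+^\dagger\zeta_-|}=\frac{2\beta}{1-\beta^2}\,,\qquad\frac{|\la\zeta_+\zeta_-\ra|}{|\zeta_+||\zeta_-|}=\frac{2\beta}{1+\beta^2}
\]
are invariant under \eqref{eq:gauge}. We evaluate the first on \eqref{eq:lines} when $k$ is real, and the second when $k$ is imaginary. This gives
\[
\frac{\beta}{1\mp\beta^2}=\frac{|\delta|}{1\mp|\delta|^2}\,\sin\psi\,.
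\]
The coefficient of $\sin\psi$ increases with $|\delta|$. Using it as a radial coordinate, the first orbit space is a half-disc or half-plane, and the level sets of $\beta$ are straight chords. In particular they are connected. Each is mapped by a local diffeomorphism into the corresponding level set in the second orbit space, which is one branch of a hyperbola. A local diffeomorphism between intervals is injective, so the map of orbit spaces is injective, and hence so is $\Xi$.

\section{Recovering the product from the Lie bracket}\label{app:product}

Here $\Lambda\neq0$ and $q$ is arbitrary. We show that an isomorphism $\chi:\fg\to\fg'$ extends to an isomorphism of the graded Poisson algebras $R^{\rm ev}$. Results of this type go back to Shanks and Pursell \cite{SP}; see also \cite{Grabowski}. We give a direct proof, whose first step uses the second-difference operators of \cite{BF}.

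Let $\mathcal U\subset\mathrm{End}(\fg)$ be the unital algebra generated by the operators $\ad f$. Let $\mathcal A\subset R_0$ consist of those elements whose multiplication operators lie in $\mathcal U$. Since $[\ad f,a]=\{f,a\}$, the subalgebra $\mathcal A$ is stable under $\fg$.

\paragraph{$\mathcal A$ contains a non-zero ideal of $R_0$.} Work in the coordinates $(\phi,Z,u)$ and put $E=Z\partial_Z$. The operators
\[
\ell_n=\tfrac1{4\Lambda}\ad(Zu^n)=u^n(u\partial_u-nE)
\]
satisfy
\[
\ell_{n+1}\ell_{-1}-2\ell_n\ell_0+\ell_{n-1}\ell_1=-2u^nE(E+1)\,.
\]
For $f$ quadratic in $\phi$ we have $\ad(fu^n)=u^n(\ad f-4\Lambda nf\partial_Z)$. Let $B_+=\phi_0^2$, $B_-=\phi_1^2$ and $B_0=\phi_0\phi_1$. In the following Casimir combination the terms in $\partial_Z$ cancel, because $B_0^2=B_+B_-$:
\[
\ad(B_0u^n)\ad B_0-\tfrac12\ad(B_+u^n)\ad B_--\tfrac12\ad(B_-u^n)\ad B_+=u^n\,\mathsf N(\mathsf N+2)\,,\qquad\mathsf N=\phi_\alpha\frac\partial{\partial\phi_\alpha}\,.
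\]
On elements of weight two, $\mathsf N=2-2E$, so this equals $4u^n(E-1)(E-2)$.

Subtracting, $\mathcal U$ contains $u^n(2E-1)$. Taking $n=0$, it contains $E$. It therefore contains
\[
4u^nE(E+1)-u^n(2E-1)(2E+3)=3u^n\,.
\]
Thus $u\in\mathcal A$, and so $a=\{\phi_0^4/X,u\}\in\mathcal A$. The element $\{u,a\}=-u^2D^2(\phi_0^4/X)$ is non-zero, since $\Delta^{-1/2}$ is not linear in $Z$. For every $f\in R_2$,
\[
f\{u,a\}=\{uf,a\}-u\{f,a\}\in\mathcal A\,.
\]
These elements form a non-zero ideal of $R_0$.

\paragraph{$\mathcal A$ is intrinsic.} We claim that every commutative subspace of $\mathcal U$ that is stable under commutators with $\ad\fg$ lies in $\mathcal A$. Elements of $\mathcal U$ are differential operators on $R_2=XR_0$, over the smooth locus $W$ of $\operatorname{Spec}R_0$. Suppose an element of such a subspace has positive order and principal symbol $\sigma$. It commutes with its own commutator with $\ad f$. So the symbol $\sigma_f$ of $\ad f$ obeys
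\[
\{\sigma,\{\sigma,\sigma_f\}\}_{T^*W}=0\qquad\text{for all }f\in\fg\,.
\]

Let $\Pi$ be the non-zero bivector $X\{\ ,\ \}$ on $W$. Choose a point $(w,\varpi)\in T^*W$ at which both $v=\partial\sigma/\partial\varpi$ and $\Pi(\,\cdot\,,\varpi)$ are non-zero. Then choose $\ell\in R_0$ vanishing at $w$, with $\dd\ell(v)\neq0$ and $\Pi(\dd\ell,\varpi)\neq0$. For $f=\ell^3X$ we have $\sigma_f=\ell^3\sigma_X+3\ell^2\,\Pi(\dd\ell,\varpi)$. At the chosen point the double bracket is
\[
6\,\dd\ell(v)^2\,\Pi(\dd\ell,\varpi)\neq0\,,
\]
a contradiction. The element therefore has order zero. Applying it to $X$ shows that it is multiplication by an element of $R_0$, which proves the claim.

\paragraph{Extending the isomorphism.} Conjugation by $\chi$ maps $\mathcal U$ onto $\mathcal U'$. By the claim it maps $\mathcal A$ onto $\mathcal A'$, and $\chi(af)=\chi(a)\chi(f)$ for $a\in\mathcal A$ and $f\in\fg$. Since $\mathcal A$ and $\mathcal A'$ contain non-zero ideals, $\chi$ extends to the fraction fields of the domains $R_0$ and $R_0'$. Now $R_0$ is the set of elements of its fraction field that preserve $\fg=XR_0$. So $\chi$ maps $R_0$ onto $R_0'$, and is semilinear on $\fg$.

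It follows that $\chi(X)$ generates $R_2'$ over $R_0'$ and is a unit. Hence $\chi$ extends to a graded ring isomorphism of $R^{\rm ev}=R_0[X^{\pm1}]$ onto $R'^{\,\rm ev}$. It preserves the bracket on $R_2$, which generates $R^{\rm ev}$ together with $X^{-1}$, so it is a Poisson isomorphism.

\begin{thebibliography}{99}
\small
\bibitem{GHPS} A.~Guevara, E.~Himwich, M.~Pate and A.~Strominger, \emph{Holographic symmetry algebras for gauge theory and gravity}, JHEP 11 (2021) 152.
\bibitem{Strominger} A.~Strominger, \emph{$w_{1+\infty}$ algebra and the celestial sphere}, Phys. Rev. Lett. 127 (2021) 221601.
\bibitem{AMS} T.~Adamo, L.~Mason and A.~Sharma, \emph{Celestial $w_{1+\infty}$ symmetries from twistor space}, SIGMA 18 (2022) 016.
\bibitem{BHS} R.~Bittleston, S.~Heuveline and D.~Skinner, \emph{The celestial chiral algebra of self-dual gravity on Eguchi-Hanson space}, arXiv:2305.09451.
\bibitem{TZ} T.~R.~Taylor and B.~Zhu, \emph{$w_{1+\infty}$ algebra with a cosmological constant and the celestial sphere}, Phys. Rev. Lett. 132 (2024) 221602.
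\bibitem{BBHKMS} R.~Bittleston, G.~Bogna, S.~Heuveline, A.~Kmec, L.~Mason and D.~Skinner, \emph{On AdS$_4$ deformations of celestial symmetries}, JHEP 07 (2024) 010.
\bibitem{thesis} S.~Heuveline, \emph{Celestial Chiral Algebras and Self-Dual Gravity}, PhD thesis, University of Cambridge, arXiv:2507.00772.
\bibitem{BH} G.~Bogna and S.~Heuveline, \emph{Toward celestial chiral algebras of self-dual black holes}, Phys. Rev. D 113 (2026) 046010, arXiv:2408.14324.
\bibitem{Pedersen} H.~Pedersen, \emph{Einstein metrics, spinning top motions and monopoles}, Math. Ann. 274 (1986) 35.
\bibitem{Tod} K.~P.~Tod, \emph{Self-dual Einstein metrics from the Painlev\'e VI equation}, Phys. Lett. A 190 (1994) 221.
\bibitem{Hitchin} N.~J.~Hitchin, \emph{Twistor spaces, Einstein metrics and isomonodromic deformations}, J. Diff. Geom. 42 (1995) 30.
\bibitem{Galicki} K.~Galicki, \emph{Multi-centre metrics with negative cosmological constant}, Class. Quant. Grav. 8 (1991) 1529.
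\bibitem{BCGP} C.~P.~Boyer, D.~M.~J.~Calderbank, K.~Galicki and P.~Piccinni, \emph{Toric self-dual Einstein metrics as quotients}, arXiv:math/0311145.
\bibitem{Moy} T.~Moy, \emph{Heavenly equations in de Sitter space II: Solutions and twistor theory}, arXiv:2611.35257.
\bibitem{MW} L.~J.~Mason and M.~Wolf, \emph{Twistor actions for self-dual supergravities}, Commun. Math. Phys. 288 (2009) 97.
\bibitem{Bielawski} R.~Bielawski, \emph{Hyperk\"ahler structures and group actions}, J. London Math. Soc. 55 (1997) 400.
\bibitem{Penrose} R.~Penrose, \emph{Nonlinear gravitons and curved twistor theory}, Gen. Rel. Grav. 7 (1976) 31.
\bibitem{Ward} R.~S.~Ward, \emph{Self-dual space-times with cosmological constant}, Commun. Math. Phys. 78 (1980) 1.
\bibitem{Kodaira} K.~Kodaira, \emph{On stability of compact submanifolds of complex manifolds}, Amer. J. Math. 85 (1963) 79.
\bibitem{Salamon} S.~Salamon, \emph{Quaternionic K\"ahler manifolds}, Invent. Math. 67 (1982) 143.
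\bibitem{DK} D.~DeTurck and J.~Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ec. Norm. Sup. 14 (1981) 249.
\bibitem{PR} R.~Penrose and W.~Rindler, \emph{Spinors and Space-Time}, vol.~1, Cambridge University Press, 1984.
\bibitem{CIV} P.-Y.~Casteill, E.~Ivanov and G.~Valent, \emph{Quaternionic extension of the double Taub-NUT metric}, arXiv:hep-th/0104078.
\bibitem{SP} M.~E.~Shanks and L.~E.~Pursell, \emph{The Lie algebra of a smooth manifold}, Proc. Amer. Math. Soc. 5 (1954) 468.
\bibitem{Grabowski} J.~Grabowski, \emph{Isomorphisms and ideals of the Lie algebras of vector fields}, Invent. Math. 50 (1978) 13.
\bibitem{BF} Y.~Billig and V.~Futorny, \emph{Classification of irreducible representations of Lie algebra of vector fields on a torus}, J. Reine Angew. Math. 720 (2016) 199.
\end{thebibliography}

\end{document}
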